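\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Mf}{\mathcal M\mathrm f}
\newcommand{\cN}{\mathcal N}
\newcommand{\Nf}{\mathrm{Nf}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fg}{\mathfrak g}
\newcommand{\ii}{\mathfrak i}
\newcommand{\jj}{\mathfrak j}
\newcommand{\mm}{\mathfrak m}
\newcommand{\PP}{\mathbb P}
\newcommand{\Af}{\mathbb A}

\begin{document}

\title{Truncations of marked schemes over an arbitrary monomial ideal}
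\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $J\subset S=K[x_0,\dots,x_n]$ be a monomial ideal whose generators do not involve $x_0$, and let $\phi_m\colon\Mf(J_{\ge m-1})\hookrightarrow\Mf(J_{\ge m})$ be the natural embedding of marked schemes. For $J$ strongly stable, Bertone, Cioffi, Lella and Roggero determined when $\phi_m$ is an isomorphism and bounded from below the growth of the tangent space at the origin. With no stability hypothesis, we compute this growth exactly, and we prove that $\phi_m$ is an isomorphism near the origin if and only if $J_{m-1}=0$ or $S/(J,x_0)$ has no socle in degree $m$. In $\PP^2$ we give a complete global criterion. We then show that the local criterion does not globalize to quasi-stable ideals: whether $\phi_m$ is an isomorphism can depend on the characteristic, and $\phi_m$ can be open and closed without being surjective. Hence marked schemes can be disconnected, even when they are open in a Hilbert scheme. Finally, we exhibit a strongly stable ideal whose marked scheme has no closed embedding in its tangent space at the origin.
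\end{abstract}

\maketitle

\section*{Introduction}

Let $J$ be a monomial ideal of $S=K[x_0,\dots,x_n]$, where $K$ is a field. The marked scheme $\Mf(J)$ parameterizes the homogeneous ideals $I$ for which the monomials outside $J$ are a basis of $S/I$, and the point $J$ is called its origin. These schemes were introduced for strongly stable ideals in \cite{CR} and for quasi-stable ideals in \cite{CMR}. When $J$ is saturated and quasi-stable, its truncations give a chain of closed embeddings
\[
\phi_m\colon \Mf(J_{\ge m-1})\hookrightarrow\Mf(J_{\ge m}),
\]
whose last term is an open subscheme of a Hilbert scheme \cite{BCR}. Computations are cheaper for small $m$, so it is useful to know which $\phi_m$ are isomorphisms.

For $J$ strongly stable, Bertone, Cioffi, Lella and Roggero gave the answer in \cite[Theorem 5.7]{BCLR}. Let $\Omega$ be the number of minimal generators of degree $m+1$ divisible by $x_1$, and $\Theta$ the number of minimal generators of degree less than $m$. They proved that $\phi_m$ is an isomorphism if and only if $\Omega\Theta=0$, and that the dimension of the tangent space at the origin grows by at least $\Omega\Theta$. A functorial version is \cite[Theorem 3.4]{LR2}. For quasi-stable ideals, the chain is stationary from $\rho-1$ on, where $\rho$ is the satiety of the hyperplane section \cite{BCR}. Beyond the strongly stable case, we know of no necessary and sufficient condition for an arbitrary single step.

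Two questions arise. The first is how much of this theorem needs stability. The second is whether the origin always controls the whole marked scheme.

To answer the first, we let $\jj$ be \emph{any} monomial ideal of $R=K[x_1,\dots,x_n]$ and put $J=\jj S$. Every saturated quasi-stable ideal has this form. We redefine $\Omega$ as the dimension of the socle of $R/\jj$ in degree $m$, which agrees with the old definition for stable ideals. Assume $J_{m-1}\ne0$, since otherwise $\phi_m$ is the identity. Theorem \ref{main} states that each of the following conditions implies the next.
\begin{enumerate}[(a)]
\item No ideal of $\Mf(\jj_{\ge m})$ has a quotient with socle in degree $m$.
\item $\phi_m$ is an isomorphism.
\item No ideal of $\Mf(\jj)$ has a quotient with socle in degree $m$.
\item $\Omega=0$.
\end{enumerate}
It also states that (c) holds exactly when $\phi_m$ is an isomorphism near $\Mf(J)$, and (d) exactly when it is an isomorphism near the origin. Theorem \ref{tangent} replaces the lower bound $\Omega\Theta$ by an exact count and adds a sharp upper bound; this improves \cite{BCLR} for strongly stable ideals as well. Theorem \ref{global} gives global criteria. In particular, for every monomial ideal and $n=2$, condition (b) holds if and only if $\dim(R/\jj)_m=\dim(R/\jj)_{m+1}$.

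For the second question, the statement one would hope for is that (a)--(d) are equivalent for all quasi-stable ideals, as they are for stable ones. We disprove it: none of the three implications can be reversed, even for Artinian $\jj$. Moreover, for every $D\ge4$ there is an Artinian $\jj$ such that $\phi_2$ is an isomorphism exactly when $0<\operatorname{char}K\le D$ (Theorem \ref{char}). So no global criterion can depend on the monomial basis alone. The failure of (c)$\Rightarrow$(b) comes from a connected component that misses the origin (Theorem \ref{gap}), and it yields disconnected marked schemes that are open in a Hilbert scheme (Corollary \ref{open}).

The origin does not control the embedding dimension either. The other main result of \cite{BCLR}, Theorem 5.4, embeds $\Mf(J_{\ge m})$ in a small affine space. The best conceivable target is the tangent space at the origin, which works for Gr\"obner strata \cite{LR}. A linear projection onto it can fail to be an isomorphism \cite[Appendix]{CR}. Proposition \ref{cell} gives a strongly stable ideal for which there is no closed embedding in it at all. The example is a planar border basis scheme that is not an affine space, in contrast with the planar Box and MaxDeg schemes surveyed in \cite{Rob}.

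We do not decide whether marked schemes over strongly stable ideals are connected. Nor do we settle the connectedness of border basis schemes, which is recorded as open in \cite[Remark 7.3]{KR}.

Section \ref{sec:not} fixes the notation. Section \ref{sec:socle} contains the comparison theorem and the computation of tangent spaces, Section \ref{sec:global} the global criteria, and Section \ref{sec:ex} the counterexamples.

\section{Notations and generalities}\label{sec:not}

The field $K$ is arbitrary. We order the variables by $x_0<x_1<\dots<x_n$ and put $\mm=(x_1,\dots,x_n)\subset R$. Throughout, $\jj\subset R$ is a proper monomial ideal, $J=\jj S$, and $N=\cN(\jj)$ is the set of monomials of $R$ outside $\jj$. We write $N_t$ and $N_{\le t}$ for its elements of degree $t$ and of degree at most $t$. For a $K$-algebra $A$ we put $R_A=R\otimes_KA$ and denote $A$-linear spans by $\langle\,\cdot\,\rangle$. The homogeneous component of degree $t$ of a polynomial $f$ is $f_{[t]}$.

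The ideal $\jj$ is \emph{stable} if $x_iu/\min(u)\in\jj$ for every monomial $u\in\jj$ and every $x_i>\min(u)$, where $\min(u)$ is the least variable dividing $u$. It is \emph{quasi-stable} if $\jj:x_i^\infty=\jj:(x_i,\dots,x_n)^\infty$ for every $i$. Strongly stable ideals are stable. Stable ideals and Artinian monomial ideals are quasi-stable \cite[Section 2]{BCR}.

\begin{definition}
We let $\Mf(\jj)(A)$ be the set of homogeneous ideals $\fa\subset R_A$ such that $R_A=\fa\oplus\langle\cN(\jj)\rangle$, and similarly for monomial ideals of $S$. For $m\ge0$ we put $M_m=\Mf(J_{\ge m})$. For $m\geq1$, the map $\phi_m\colon M_{m-1}\to M_m$ sends $I$ to $I_{\ge m}$.
\end{definition}

If $\ii\subset R_A$ is an ideal with $R_A=\ii\oplus\langle N\rangle$, we denote by $\Nf$ the projection onto $\langle N\rangle$ with kernel $\ii$. The affine description below is that of \cite{BCR}, where $\jj$ is quasi-stable.

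\begin{lemma}\label{affine}
Setting $x_0=1$ identifies $M_m(A)$ with the set of ideals $\ii\subset R_A$ such that $R_A=\ii\oplus\langle N\rangle$ and
\begin{equation}\label{deg}
\deg\Nf(u)\le\max\{m,\deg u\}\quad\text{for every monomial }u.
\end{equation}
The functor $M_m$ is represented by an affine scheme. The map $\phi_m$ is the closed embedding defined by the vanishing of the coefficients of the polynomials
\[
g_u:=\Nf(u)_{[m]},\qquad u\in\jj\text{ a monomial of degree}<m.
\]
\end{lemma}

\begin{proof}
Identify the forms of degree $t$ in $S\otimes_KA$ with $(R_A)_{\le t}$. An element of $M_m(A)$ becomes a chain $I_m\subset I_{m+1}\subset\cdots$, where $I_t$ is a complement of $\langle N_{\le t}\rangle$ in $(R_A)_{\le t}$ and $x_iI_t\subset I_{t+1}$. The union $\ii$ is an ideal, it is a complement of $\langle N\rangle$, and it satisfies \eqref{deg}. Conversely, such an $\ii$ gives the chain $I_t=\ii\cap(R_A)_{\le t}$. The two constructions are mutually inverse.

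A projection $\Nf$ satisfying \eqref{deg} is given by the coefficients of the $\Nf(u)$, $u\in\jj$. Its kernel is an ideal if and only if
\begin{equation}\label{assoc}
\Nf(x_if)=\Nf(x_i\Nf(f))\quad\text{for all }i\text{ and }f.
\end{equation}
These are polynomial equations in the coefficients, so $M_m$ is an affine scheme. Condition \eqref{deg} for $m-1$ adds exactly the equations $g_u=0$.
\end{proof}

There are $\dim J_{m-1}$ polynomials $g_u$. For quasi-stable $\jj$, the scheme $M_m$ is of finite type, and for large $m$ it is open in the Hilbert scheme \cite{BCR}. In general it need not be of finite type. For this reason, ``every $\fa\in\Mf(\jj)$'' always means every $\fa\in\Mf(\jj)(F)$ for every field $F\supseteq K$.

For $\ii\in M_m(A)$, let $\pi_m(\ii)$ be the graded module that is zero in degrees less than $m$ and is given in degrees $t\ge m$ by
\[
\pi_m(\ii)_t=\{f\in(R_A)_t:\ \deg\Nf(f)<t\}.
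\]
By \eqref{deg}, this is the kernel of the projection $f\mapsto\Nf(f)_{[t]}$ onto $\langle N_t\rangle$. By \eqref{deg} and \eqref{assoc}, $\pi_m(\ii)$ is an ideal. Hence $\pi_m(\ii)\in\Mf(\jj_{\ge m})(A)$. If $\ii\in M_0(A)$, then $\pi_m(\ii)=\pi_0(\ii)_{\ge m}$.

\begin{definition}
For $\fa$ in $\Mf(\jj)(F)$ or in $\Mf(\jj_{\ge m})(F)$, we put
\[
\soc_m(\fa)=\{g\in\langle N_m\rangle:\ x_ig\in\fa\text{ for }i=1,\dots,n\}.
\]
This is the socle of $R_F/\fa$ in degree $m$. We let $\Omega=\dim\soc_m(\jj)$, and we let $\Theta$ be the number of minimal generators of $\jj$ of degree less than $m$.
\end{definition}

\begin{lemma}\label{mon}
Let $v\in N_m$ satisfy $x_1v\in\jj$.
\begin{enumerate}[(i)]
\item If $\jj$ is stable, then $v\in\soc_m(\jj)$ and $x_1v$ is a minimal generator of $\jj$. Hence $\Omega$ is the number of minimal generators of degree $m+1$ divisible by $x_1$.
\item If $\jj$ is quasi-stable, then $R/\jj$ has socle in some degree $\ge m$.
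\end{enumerate}
\end{lemma}

\begin{proof}
(i) Stability gives $x_iv\in\jj$ for all $i$. If $x_1v/x_i\in\jj$ for some $i>1$, it also gives $v\in\jj$, which is false.

(ii) We have $v\in\jj:\mm^\infty$, so $v$ has only finitely many multiples in $N$. One of largest degree lies in the socle.
\end{proof}

\section{Socles and the embeddings $\phi_m$}\label{sec:socle}

From now on $m\ge1$, and we regard $M_{m-1}$ as a closed subscheme of $M_m$.

\subsection{Equations and deformations}

We first show that the socle bounds the number of equations of $M_{m-1}$.

\begin{proposition}\label{upper}
Let $\ii\in M_m(F)$ and $\sigma=\dim\soc_m(\pi_m(\ii))$. In a neighborhood of $\ii$ in $M_m$, the subscheme $M_{m-1}$ is defined by $\sigma\cdot\dim J_{m-1}$ equations. In particular, if $\sigma=0$, then $M_{m-1}$ and $M_m$ coincide near $\ii$.
\end{proposition}

\begin{proof}
We work with the universal ideal over the coordinate ring of $M_m$. Consider the map of free modules
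\[
\mu\colon\langle N_m\rangle\to\langle N_{m+1}\rangle^{n},\qquad
\mu(g)=\bigl(\Nf(x_ig)_{[m+1]}\bigr)_{i=1,\dots,n}.
\]
Let $u\in\jj$ be a monomial of degree less than $m$. Both $u$ and $\Nf(u)-g_u$ have degree less than $m$. By \eqref{deg}, their products with $x_i$ have normal forms of degree at most $m$. Comparing the components of degree $m+1$ in \eqref{assoc} for $f=u$, we get $\mu(g_u)=0$.

At the point $\ii$, the kernel of $\mu$ is $\soc_m(\pi_m(\ii))$. So some minor of $\mu$ of size $|N_m|-\sigma$ is invertible near $\ii$. There, by Cramer's rule, all the coefficients of $g_u$ lie in the ideal generated by $\sigma$ of them. Now apply Lemma \ref{affine}.
\end{proof}

Conversely, socle elements produce deformations that leave $M_{m-1}$. The next result integrates the tangent vectors used in \cite[Theorem 5.7(ii)]{BCLR}, and it does so at every homogeneous ideal.

\begin{proposition}\label{lower}
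Let $\fa\in\Mf(\jj)(F)$, and regard
\[
E=\Hom_F\bigl((\fa/\mm\fa)_{<m},\ \soc_m(\fa)\bigr)
\]
as an affine space over $F$. There is a closed embedding $E\hookrightarrow M_m\times_KF$ that sends $0$ to $\fa$, and under which the preimage of $M_{m-1}$ is the reduced point $0$.
\end{proposition}

\begin{proof}
Let $A$ be an $F$-algebra. We view $\psi\in E\otimes_FA$ as an $A$-linear map $\fa_A\to\soc_m(\fa)\otimes_FA$ that vanishes on $\mm\fa$ and on $\fa_{\ge m}$. Put
\[
\ii_\psi=\{f-\psi(f):\ f\in\fa_A\}.
\]
This is a complement of $\langle N\rangle$. The product $x_i(f-\psi(f))$ lies in $(\mm\fa+\fa_{m+1})_A$, where $\psi$ vanishes, so it belongs to $\ii_\psi$. Thus $\ii_\psi$ is an ideal.

If $\nu$ is the normal form modulo $\fa$, the normal form modulo $\ii_\psi$ is
\[
\Nf(u)=\nu(u)+\psi(u-\nu(u)).
\]
So \eqref{deg} holds, and $g_u=\psi(u-\nu(u))$ for $\deg u<m$. The polynomials $u-\nu(u)$ with $\deg u<m$ span $\fa_{<m}$. Hence the coefficients of the $g_u$ pull back to linear forms that span the dual of $E$. Both assertions follow.
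\end{proof}

\subsection{The comparison theorem}

\begin{theorem}\label{main}
Let $\jj\subset R$ be any monomial ideal with $J_{m-1}\ne0$. Consider the following conditions:
\begin{enumerate}[\rm(a)]
\item $\soc_m(\fa)=0$ for every $\fa\in\Mf(\jj_{\ge m})$;
\item $\phi_m$ is an isomorphism;
\item $\soc_m(\fa)=0$ for every $\fa\in\Mf(\jj)$;
\item $\Omega=0$.
\end{enumerate}
Then the following hold.
\begin{enumerate}[(i)]
\item {\rm(a)}$\Rightarrow${\rm(b)}$\Rightarrow${\rm(c)}$\Rightarrow${\rm(d)}. For {\rm(c)}, it is enough that $\phi_m$ be surjective.
\item {\rm(c)} holds if and only if $\phi_m$ is an isomorphism over a neighborhood of $M_0=\Mf(J)$.
\item {\rm(d)} holds if and only if $\phi_m$ is an isomorphism over a neighborhood of the origin, if and only if it is an isomorphism on tangent spaces at the origin.
\item $M_m$ contains an affine space $\Af^{\Omega\Theta}$ that meets $M_{m-1}$ only in the reduced origin.
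\end{enumerate}
\end{theorem}

\begin{proof}
If (a) holds, Proposition \ref{upper} applies with $\sigma=0$ at every point of $M_m$, and this gives (b). If (c) holds, it applies with $\sigma=0$ at every $\ii\in M_0$, because $\pi_m(\ii)=\pi_0(\ii)_{\ge m}$ and $\pi_0(\ii)\in\Mf(\jj)$. If (d) holds, it applies with $\sigma=0$ at the origin.

Now let $\fa\in\Mf(\jj)$ have $\soc_m(\fa)\ne0$. Since $J_{m-1}\ne0$, the ideal $\fa$ has a minimal generator of degree less than $m$. So the space $E$ of Proposition \ref{lower} is not zero. Every neighborhood of $\fa$ in $M_m$ therefore contains points outside $M_{m-1}$. As (c)$\Rightarrow$(d) is trivial, this proves (i) and (ii).

For $\fa=\jj$ we have $\dim E=\Omega\Theta$, which is (iv). The tangent space of $E$ meets that of $M_{m-1}$ only in $0$, and $\Theta\ge1$. This completes (iii).
\end{proof}

\subsection{The tangent space at the origin}

Let $T_m$ be the tangent space of $M_m$ at the origin. We use the standard description of $\Hom_R(\jj,R/\jj)$ by connected components of staircases; see \cite{RS} for the Artinian case.

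For $\delta\in\mathbb Z^n$, put $|\delta|=\sum\delta_i$. Let $\Gamma_\delta$ be the graph whose vertices are the monomials $u\in\jj$ such that $x^\delta u\in N$, and in which $u$ is joined to $x_iu$ when both are vertices. We call a connected component $C$ \emph{admissible} if $x_iu\in C$ and $u\in\jj$ imply $u\in C$. Its \emph{height} is $\sup_{u\in C}\deg(x^\delta u)$.

\begin{theorem}\label{tangent}
For every monomial ideal $\jj$, the difference $\dim T_m-\dim T_{m-1}$ equals the number of pairs $(\delta,C)$ such that $|\delta|>0$ and $C$ is an admissible component of $\Gamma_\delta$ of height $m$. Moreover,
\[
\Omega\cdot\Theta\ \le\ \dim T_m-\dim T_{m-1}\ \le\ \Omega\cdot\dim J_{m-1}.
\]
If $\jj$ is stable, then $\dim J_{m-1}$ can be replaced by $\Theta':=\dim\bigl(\jj/(x_2,\dots,x_n)\jj\bigr)_{<m}$.
\end{theorem}

\begin{proof}
By Lemma \ref{affine}, $T_m$ consists of the $\varphi\in\Hom_R(\jj,R/\jj)$ such that $\deg\varphi(u)\le\max\{m,\deg u\}$ for every monomial $u\in\jj$. It is a finite-dimensional $\mathbb Z^n$-graded subspace.

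A $K$-linear map of multidegree $\delta$ has the form $\varphi(u)=\lambda_ux^\delta u$ on $\Gamma_\delta$, and it is zero on the other monomials of $\jj$. Consider the condition $\varphi(x_iu)=x_i\varphi(u)$ for $u\in\jj$. It is automatic if $x_iu\notin\Gamma_\delta$. If $x_iu\in\Gamma_\delta$, it reads $\lambda_{x_iu}=\lambda_u$ when $u\in\Gamma_\delta$, and $\lambda_{x_iu}=0$ otherwise. Hence the indicator functions of the admissible components give a basis $\{\varphi_C\}$ of $\Hom_R(\jj,R/\jj)_\delta$. Their supports are disjoint, so $T_m$ is spanned by the $\varphi_C$ that it contains. These are the ones for which $|\delta|\le0$ or $C$ has height at most $m$. This proves the formula.

The lower bound follows from Theorem \ref{main}(iv), and is trivial if $J_{m-1}=0$. For the upper bound, take a pair $(\delta,C)$ as in the statement, and choose $u\in C$ such that $v=x^\delta u$ has degree $m$. Then $\deg u<m$. Also $v\in\soc_m(\jj)$, since otherwise some $x_iu$ would lie in $C$ and the height would exceed $m$. The pair $(u,v)$ determines $(\delta,C)$, and the bound follows.

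Let $\jj$ be stable, and choose $u$ as above with the largest possible exponent of $x_1$. Suppose that $u=x_iu'$ with $i\ge2$ and $u'\in\jj$. Then $u'\in C$ by admissibility, so $x_i$ divides $v$. Stability gives $x_1v/x_i\in N$, hence $x_1u'\in C$. This contradicts the choice of $u$. Therefore $u\notin(x_2,\dots,x_n)\jj$.
\end{proof}

\begin{example}
Let $\jj=(x_n,\dots,x_2,x_1^{d})$ with $n\ge2$ and $d\ge3$, as in \cite[Example 6.1]{BCLR}, and let $m=d-1$. Then $\Omega=1$, $\Theta=n-1$ and $\Theta'=(n-1)(d-2)$. For $i\ge2$ and $2\le e\le d-1$, the multidegree $x^\delta=x_1^e/x_i$ has the admissible component $\{x_ix_1^k:0\le k\le d-1-e\}$, of height $m$. So the bound $\Omega\Theta'$ is attained, and it is $d-2$ times the lower bound of \cite{BCLR}.
\end{example}

\section{Global criteria}\label{sec:global}

In this section (a)--(d) are the conditions of Theorem \ref{main}. Part (i) of the next result recovers the criterion of \cite{BCLR} and the bound of \cite{BCR}.

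\begin{theorem}\label{global}
Assume that $J_{m-1}\ne0$.
\begin{enumerate}[(i)]
\item Let $\jj$ be stable, or let $\jj$ be quasi-stable and $R/\jj$ have no socle in degrees greater than $m$. Then {\rm(a)--(d)} are equivalent.
\item Let $n=2$. Then {\rm(a)}, {\rm(b)}, {\rm(c)} are equivalent, and they hold if and only if $|N_m|=|N_{m+1}|$.
\item Suppose that every minimal generator of $\jj$ of degree less than $m$ is a variable, as is always the case for $m=2$. Then {\rm(a)}, {\rm(b)}, {\rm(c)} are equivalent.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) If $\Omega=0$, Lemma \ref{mon} gives $x_1N_m\subset N_{m+1}$. For $\fa\in\Mf(\jj_{\ge m})$ and $g\in\soc_m(\fa)$ we then have $x_1g\in\fa\cap\langle N_{m+1}\rangle=0$. So (a) holds.

(ii) Put $h_t=|N_t|$, and let $d<m$ be the initial degree of $\jj$. Every nonzero space $U$ of binary forms of a fixed degree satisfies $\dim R_1U\ge\dim U+1$. Taking $U=\jj_t$ gives $d\ge h_d\ge h_{d+1}\ge\cdots$. Taking $U=\fa_m\oplus\soc_m(\fa)$, with $\fa\in\Mf(\jj_{\ge m})$, gives $\dim\soc_m(\fa)\le h_m-h_{m+1}$. Hence $h_m=h_{m+1}$ implies (a).

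Suppose that $h_m>h_{m+1}$. Let $F=K(\tau_1,\dots,\tau_d)$ be a field of rational functions, and put $f_k=\prod_{i\le k}(x_2-\tau_ix_1)$. Define $\fa_t=f_{h_t}\cdot(R_F)_{t-h_t}$ for $t\ge d$, and $\fa_t=0$ for $t<d$. This is an ideal, because $h_t$ is non-increasing for $t\ge d$. A generalized Vandermonde determinant $\det(\tau_i^{e_j})$ with distinct exponents is nonzero. So no nonzero element of $\langle N_t\rangle$ is divisible by $f_{h_t}$, and $\fa\in\Mf(\jj)(F)$. The space $f_{h_{m+1}}\cdot(R_F)_{m-h_{m+1}}$ strictly contains $\fa_m$, and $R_1$ multiplies it into $\fa_{m+1}$. Thus (c) fails.

(iii) Let $X$ be the set of variables in $\jj$, and $R'$ the polynomial ring in the other variables. Given $\fa\in\Mf(\jj_{\ge m})(F)$, let $\fa'$ be generated by $X$ and $\fa\cap R'_F$. We have $(R'_F)_t=(\fa\cap R'_F)_t\oplus\langle N_t\rangle$ for every $t$; for $t<m$ this is the hypothesis. Hence $\fa'\in\Mf(\jj)(F)$. Since $\soc_m(\fa)\subset\soc_m(\fa')$, condition (c) implies (a).
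\end{proof}

\begin{corollary}
Let $\jj$ be quasi-stable. If $R/\jj$ has nonzero socle, with top degree $s$, and $J_{s-1}\ne0$, then $s$ is the least integer such that $M_m=M_s$ for all $m\ge s$. Otherwise all the schemes $M_m$ coincide.
\end{corollary}

\begin{proof}
Apply Theorem \ref{global}(i) for $m\ge s$, or for all $m$ if the socle is zero. The remaining steps of the second assertion have $J_{m-1}=0$.
\end{proof}

\begin{example}\label{dc}
Let $\jj=(x_2^2,x_1^4)$ and $m=3$. The socle of $R/\jj$ lies in degree $4$, while $|N_3|=2$ and $|N_4|=1$. So $\phi_3$ is an isomorphism near the origin, but it is not surjective. Thus (d) does not imply (c).
\end{example}

In characteristic zero, generic initial ideals are strongly stable. A standard duality turns them into a computable obstruction for every $\jj$.

\begin{corollary}
Let $\operatorname{char}K=0$ and $J_{m-1}\ne0$. If $\phi_m$ is surjective, then no generic initial ideal of $\jj$ has a minimal generator of degree $m+1$ divisible by $x_1$.
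\end{corollary}

\begin{proof}
Let $\fg=\operatorname{in}(\gamma\jj)$ be a generic initial ideal, with $\gamma\in GL_n(K)$. Then $R=\gamma\jj\oplus\langle\cN(\fg)\rangle$. Consider the pairing in which distinct monomials are orthogonal and $x^\alpha$ has square length $\alpha!$. The adjoint of $\gamma$ is its transpose $\gamma^T$. Taking orthogonal complements in each degree and applying $\gamma^T$, we get $R=\langle N\rangle\oplus\gamma^T\fg$. So $\gamma^T\fg\in\Mf(\jj)$. By Theorem \ref{main}(i), $R/\fg$ has no socle in degree $m$, and Lemma \ref{mon}(i) applies.
\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Dependence on the characteristic}

We use the following case of the theorems of Macaulay and Gotzmann \cite[Theorems 4.2.10 and 4.3.3]{BH}. If $U\subset R_2$ has codimension $3$, then $R_1U$ has codimension at most $4$. If equality holds, then $(U)_t$ has codimension $t+1$ for all $t\ge2$.

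\begin{theorem}\label{char}
Let $D\ge4$ and
\[
\jj=(x_5)+(x_ix_k:\ 1\le i<k\le4)+\mm^{D+1}\subset K[x_1,\dots,x_5].
\]
Then $\phi_2$ is an isomorphism if and only if $0<\operatorname{char}K\le D$.
\end{theorem}

\begin{proof}
We have $N_t=\{x_1^t,\dots,x_4^t\}$ for $1\le t\le D$. By Theorem \ref{global}(iii), we must decide whether (c) holds.

Let $\operatorname{char}K=p$ with $0<p\le D$. Suppose that $\fa\in\Mf(\jj)(F)$ and $0\ne g\in\soc_2(\fa)$; we may assume $F$ algebraically closed. The space $U=\fa_2\oplus Fg$ has codimension $3$, and $R_1U$ is contained in $\fa_3$, which has codimension $4$. Hence $(U)_t$ has codimension $t+1$ for all $t\ge2$. So $U$ defines a line $L\subset\PP^4$, and $(U)_t=(I_L)_t$ for $t\ge2$. The ideal $I_L$ contains a nonzero linear form $\ell$ in $x_1,\dots,x_4$. Choose a power $q$ of $p$ with $3\le q\le D$. Then $\ell^q\in(U)_q\subset\fa$, and also $\ell^q\in\langle N_q\rangle$. This is a contradiction, so (c) holds.

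Now let the characteristic be zero or greater than $D$. Define $\theta\colon R\to K[y,z]$ by $\theta(x_i)=y+iz$ for $i\le4$ and $\theta(x_5)=0$. For $3\le t\le D$, put $\fa_t=\theta^{-1}\bigl((z^4)\bigr)_t$. The matrix $\bigl(\binom tk i^k\bigr)$, with $0\le k\le3$ and $1\le i\le4$, is invertible. Hence $R_t=\fa_t\oplus\langle N_t\rangle$ for these $t$.

In degree $2$, the set $\theta(N_2)$ spans $K[y,z]_2$, so $\langle N_2\rangle\cap\ker\theta=Kg$ for some $g\ne0$. Let $\fa_2$ be a complement of $Kg$ in $(\ker\theta)_2$ that contains $x_5R_1$. Finally put $\fa_1=Kx_5$, and $\fa_t=R_t$ for $t>D$. Then $\fa=\bigoplus_{t\ge1}\fa_t$ belongs to $\Mf(\jj)$, and $g\in\soc_2(\fa)$. So (c) fails.
\end{proof}

\subsection{Disconnected marked schemes}

For $m\ge3$ and $k\ge1$, let $R=K[x,y,z,w_1,\dots,w_k]$ and
\[
\jj(m,k)=\bigl(yz,\ z^2,\ zw_i,\ w_iw_l,\ xw_i^m,\ w_i^{m+1}\ :\ i\ne l\bigr)+\mm^{m+2}.
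\]
Let $B$ be the set of monomials $x^ay^bw_i^c$ with $0\le c<m$ and degree at most $m+1$. Then
\[
N=B\ \sqcup\ \{z,xz,\dots,x^mz\}\ \sqcup\ \{w_i^m,\ yw_i^m:\ 1\le i\le k\}.
\]

\begin{theorem}\label{gap}
Over any field, the following hold.
\begin{enumerate}[(i)]
\item Every ideal $\jj(m,k)$ satisfies {\rm(c)}.
\item For $\jj(3,3)$, the map $\phi_3$ is an open and closed embedding that is not surjective. Thus {\rm(b)} fails and $M_3$ is disconnected.
\item For $\jj(4,4)$, the map $\phi_4$ is an isomorphism, but {\rm(a)} fails.
\end{enumerate}
\end{theorem}

Together with Example \ref{dc}, this shows that no implication in Theorem \ref{main}(i) can be reversed. By Theorem \ref{global}(iii), the value $m=3$ in (ii) is the least possible. The proof uses the following construction.

\begin{lemma}\label{build}
Let $h=(h_1,\dots,h_k)$ be polynomials in $K[x,y]$ all of whose terms have degree $m-1$ or $m-2$. There is an ideal $\ii(h)\subset R$ that contains all the $w_i^m-h_iz$ and has the following properties. For $t\le m+1$, the image of $R_{\le t}$ in $R/\ii(h)$ has the basis
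\[
B_{\le t}\cup\{x^ay^bz:\ a+b<t\},
\]
and for $t=m+1$ this image is all of $R/\ii(h)$. If the $h_i$ are forms of degree $m-1$, then $\ii(h)$ is homogeneous.
\end{lemma}

\begin{proof}
Consider the polynomials $z^2$, $zw_i$, $w_iw_l$ ($i\ne l$) and $w_i^m-h_iz$. They are a Gr\"obner basis for the graded lexicographic order with the $w_i$ largest. Indeed, the $S$-polynomials that need checking are multiples of $z^2$ or of $zw_l$. So the quotient by them has the basis formed by the monomials $x^ay^bw_i^c$ with $c<m$ and the monomials $x^ay^bz$. The image of $R_{\le t}$ is spanned by the basis elements of degree at most $t$.

The span of the basis elements of degree at least $m+2$ is an ideal of this quotient. The only products to check are $w_i\cdot x^ay^bw_i^{m-1}=x^ay^bh_iz$ with $a+b\ge3$, and all their terms have degree at least $m+2$. Let $\ii(h)$ be the preimage of this ideal in $R$.
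\end{proof}

\begin{proof}[Proof of Theorem \ref{gap}]
(i) Let $\fa\in\Mf(\jj)(F)$. Since $N_2=B_2\cup\{xz\}$ and $\fa$ is homogeneous, we have $yz\equiv\alpha xz+\beta$ modulo $\fa$, with $\alpha\in F$ and $\beta\in\langle B_2\rangle$. Write an element of $\soc_m(\fa)$ as
\[
g=b+cx^{m-1}z+\sum c_iw_i^m,\qquad b\in\langle B_m\rangle.
\]
Then
\[
0\equiv yg\equiv(yb+cx^{m-1}\beta)+c\alpha x^mz+\sum c_i\,yw_i^m\pmod{\fa}.
\]
The right-hand side lies in $\langle N_{m+1}\rangle$, and its first summand lies in $\langle B_{m+1}\rangle$. So all the $c_i$ are zero. Now $xg\in\fa\cap\langle N_{m+1}\rangle$, and therefore $g=0$.

(ii) Since $J_1=0$, we have $M_2=M_0$. By (i) and Theorem \ref{main}(ii), $M_2$ is open and closed in $M_3$.

Let $\ii=\ii(x^2+y,\ xy,\ y^2)$. Modulo $\ii$, the elements of $N_{\le3}\setminus B$ are the products of $z$ with
\[
1,\quad x,\quad x^2,\quad x^2+y,\quad xy,\quad y^2,
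\]
and these polynomials are a basis of $K[x,y]_{\le2}$. The elements of $N_4\setminus B$ are the products of $z$ with
\[
x^3,\quad x^2y+y^2,\quad xy^2,\quad y^3,
\]
and these complete it to a basis of $K[x,y]_{\le3}$. By Lemma \ref{build}, $N_{\le t}$ is a basis of the image of $R_{\le t}$ for every $t\ge3$. So $\ii\in M_3$. But $\Nf(yz)=w_1^3-x^2z$ has degree $3$, so $\ii\notin M_2$.

(iii) Consider the homogeneous ideal $\fb=\ii(x^3,x^2y,xy^2,y^3)$. By Lemma \ref{build}, $N_5$ is a basis of $(R/\fb)_5$, and $N_4$ spans $(R/\fb)_4$ with the single relation $g=w_1^4-x^3z$. Let $\fa_4$ be a complement of $Kg$ in $\fb_4$. Then $\fa=\fa_4\oplus\fb_{\ge5}$ belongs to $\Mf(\jj_{\ge4})$ and $g\in\soc_4(\fa)$. So (a) fails.

To prove (b), by Proposition \ref{upper} it is enough to show that $\soc_4(\pi_4(\ii))=0$ for every $\ii\in M_4(F)$. Suppose that this space contains some $g\ne0$. Let $G$ be the quotient of $R_F$ by the ideal generated by $g$ and by the top-degree forms of the elements of $\ii$. This ideal equals $\pi_4(\ii)$ in degree $5$, and it contains $\pi_4(\ii)_4\oplus Fg$. Hence $N_5$ is a basis of $G_5$, and $\dim G_4<|N_4|$.

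Since $B_5$ is independent in $G$, multiplication by powers of $x$ shows that all of $B$ is. Let $Q$ be the quotient of $G$ by the $F[x,y]$-submodule generated by $B$. Then $Q_5$ has the basis $x^4z,yw_1^4,\dots,yw_4^4$, and $\dim Q_4\le4$. Let $P=F[x,y]\,z\subset Q$. From $Q_5=P_5+yQ_4$ we get $\dim Q_5/P_5\le\dim Q_4/P_4$, and therefore $\dim P_5>\dim P_4$.

The Hilbert function of a cyclic graded $F[x,y]$-module cannot increase once there is a relation. So no nonzero form of degree at most $3$ in $x,y$ annihilates $z\in Q$. Thus $B_{\le4}$ and the ten monomials $x^ay^bz$ with $a+b\le3$ are independent in $G$, hence also modulo $\ii$. However, the image of $(R_F)_{\le4}$ in $R_F/\ii$ has dimension $|N_{\le4}|=|B_{\le4}|+8$. This is a contradiction.
\end{proof}

\begin{corollary}\label{open}
Over any field there is a saturated quasi-stable ideal $\widetilde J$, defining a surface in $\PP^8$, such that the marked schemes $\Mf(\widetilde J_{\ge m})$ all coincide, are open in the Hilbert scheme, and are disconnected.
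\end{corollary}

\begin{proof}
Let $J=\jj(3,3)S$. Adjoin two variables $s_0<s_1$, smaller than all the others, and let $\widetilde J=J_{\ge3}\cdot S[s_0,s_1]$. This ideal is saturated and quasi-stable, and $s_1$ is a non-zero-divisor modulo $(\widetilde J,s_0)$. By Theorem \ref{global}(i), with $s_0,s_1$ in the roles of $x_0,x_1$, all the schemes $\Mf(\widetilde J_{\ge m})$ equal $\Mf(\widetilde J)$. They are therefore open in the Hilbert scheme.

Setting $s_0=s_1=0$ defines a morphism $\Mf(\widetilde J)\to\Mf(J_{\ge3})$. Extension of ideals is a section of it, so it is surjective. Its target is disconnected by Theorem \ref{gap}(ii).
\end{proof}

\subsection{No embedding in the tangent space}

We use two classical facts. The Hilbert scheme of $d$ points in $\Af^2$ is smooth and irreducible of dimension $2d$ \cite{Fo}. If a group of prime order $p$ acts continuously on a Euclidean space, then the fixed set has the \v Cech cohomology of a point with coefficients in $\mathbb Z/p$ (Smith; see \cite[Chapter III]{Br}).

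\begin{proposition}\label{cell}
Let $K=\mathbb C$, write $y=x_1$ and $x=x_2$, and consider the strongly stable ideal
\[
\jj=(x^4,\ x^3y^2,\ x^2y^3,\ xy^4,\ y^{11}).
\]
For $m\ge10$, the scheme $M_m$ is smooth and irreducible of dimension $40$, and it is not isomorphic to $\Af^{40}$. Hence it has no closed embedding in its tangent space at the origin.
\end{proposition}

\begin{proof}
The set $N$ has $20$ elements, all of degree at most $10$. So \eqref{deg} is automatic, and $M_m$ is the open subscheme of the Hilbert scheme of $20$ points in $\Af^2$ on which $N$ is a basis. This gives the first assertion.

Let $\mathbb C^*$ act with weight $3$ on $x$ and weight $1$ on $y$. The fixed points of $M_m$ are the weighted homogeneous ideals $I$ with basis $N$. All monomials of weight at most $6$ lie in $N$, and all those of weight at least $11$ lie in $\jj$. In the weights $7,8,9,10$, the monomials of $\jj$ are respectively
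\[
xy^4;\qquad xy^5;\qquad xy^6,\ x^2y^3;\qquad xy^7,\ x^2y^4.
\]
Thus $I_7$ is spanned by some $q=xy^4-ay^7-bx^2y$, and counting dimensions gives
\[
I_8=\langle yq\rangle,\qquad I_{10}=\langle y^3q,\ xq\rangle,\qquad I_9=y^{-1}I_{10}.
\]
The last equality holds because multiplication by $y$ is a bijection from weight $9$ to weight $10$.

Conversely, these formulas define an ideal for all $(a,b)$. It has basis $N$ exactly when the coefficients of $xy^7$ and $x^2y^4$ in $y^3q$ and $xq$ form an invertible matrix. The determinant of this matrix is $1-ab$. Therefore the fixed locus is
\[
\{(a,b)\in\mathbb C^2:\ ab\ne1\}.
\]
The map $1-ab$ from this locus to $\mathbb C^*$ has a section. So the locus has nonzero first cohomology with coefficients in $\mathbb Z/p$, for every prime $p$.

The coordinate ring of $M_m$ is generated by finitely many eigenvectors of $\mathbb C^*$. For a large prime $p$, the group of $p$-th roots of unity therefore has the same fixed points as $\mathbb C^*$. By Smith's theorem, $M_m$ is not homeomorphic to $\mathbb C^{40}$. Finally, a closed subscheme of $\Af^{40}$ of dimension $40$ is the whole space.
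\end{proof}

\end{document}
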